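\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
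\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Fusion Rules for Conformal Embedding Quantum Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine the fusion rules of the quantum subgroup attached to the conformal embedding $\fk\subset\fso(\fp)$, for every irreducible symmetric pair $\fg=\fk\oplus\fp$. These categories contain the quantum subgroup of every conformal embedding of a simple Lie algebra into a classical Lie algebra. We give one presentation of the fusion ring, valid for all pairs, in which the simple objects are the positive elements of norm one. The presentation is modulo an invertible object of order two. We remove this ambiguity from the whole fusion ring when $\fg$ and $\fk$ have equal rank, and from the fusion graphs of all the infinite families of simple $\fk$.

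For the adjoint embedding of any simple Lie algebra, we show that the simple objects are rescaled Macdonald polynomials at $(q,t)=(-1,0)$. We write down the fusion graphs of the exceptional quantum subgroups of $\fso_N$ at levels $N\pm2$, and of $\fsp_{2n}$ at levels $n\pm1$, in every rank. For Hermitian pairs, we show that exceptional objects on the associated Grassmannian give simple objects of the quantum subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The modular categories $\cC(\fk,k)$ of level $k$ integrable modules over an affine Lie algebra are central examples in the theory of tensor categories. Their module categories are Ocneanu's \textit{quantum subgroups} \cite{Oc}. They describe the full Wess-Zumino-Witten theories, and they are a rich source of subfactors. For $\fsl_2$ their fusion graphs are the $ADE$ Dynkin diagrams. A basic problem is to find the graphs which play this role for the other Lie algebras.

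There has been much recent progress on listing the quantum subgroups \cite{Gan,EG,EK}, but these lists do not describe the categories themselves. The cell systems of Copeland and Edie-Michell \cite{CE} construct a module category over $\cC(\fsl_N,k)$ once its fusion graph is known, and for $\fsl_4$ the graphs were available from \cite{Oc}. In general, the graphs are the first thing which is missing.

Most known exceptional quantum subgroups come from conformal embeddings, including the infinite families
\[ \fsl_N \text{ at levels } N,\ N\pm2,\qquad \fso_N \text{ at levels } N\pm 2,\qquad \fsp_{2n}\text{ at levels } n\pm1. \]
Since the work of Xu \cite{Xu}, their graphs have been computed one example, or one family, at a time. The three families of type $A$ are now understood. To our knowledge the other four were not.

Our aim is to solve this problem uniformly. By \cite{GNO}, the conformal subalgebras of orthogonal Lie algebras are the subalgebras $\fk\subset\fso(\fp)$ coming from symmetric pairs $\fg=\fk\oplus\fp$. The conformal embeddings into $\fsl_n$ and $\fsp_{2n}$ reduce to these (Remark~\ref{rmk:classical}). Fix an irreducible symmetric pair, and let $\cD$ be the fusion category of modules over the corresponding \'etale algebra. The vector representation of $\fso(\fp)$ gives an invertible object $\Pi\in\cD$ of order two. We call a simple object $M$ \textit{fixed} if $\Pi\otimes M\cong M$, and \textit{free} otherwise. In the algebra
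\[ \cH:=\Gr(\cD)\otimes\CC/(\Pi-1) \]
we set $\phi_M:=[M]$ if $M$ is free, and $\phi_M:=[M]/\sqrt2$ if $M$ is fixed.

Let $R$ be the representation ring of the compact group $K$ with Lie algebra $\fk$ specified in Section~\ref{sec:prelims}, and let $r$ be its rank. In that section we use the root data to write down a finite set $E\ni 0$ of conjugacy classes of $K$, an inner product on $\CC^E$, orbit sums $f_i,g_i\in R$, integers $c_i$, and a subset $D\subset\{1,\dots,r\}$ of size $\operatorname{rank}\fg-\operatorname{rank}\fk$.

\begin{thm}\label{thm:main}
For every irreducible symmetric pair there is an isomorphism of algebras $\cH\cong\CC^E$, under which $R$ acts by evaluation of characters, with the following properties.
\begin{enumerate}
\item The image of $R$ is $L:=R/(f_1-c_1,\dots,f_r-c_r)$.
\item The elements $\phi_M$ form an orthonormal $\ZZ[\sqrt2]$-basis of the subring generated by $L$, $\sqrt2$, and
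\[ y_i:=\frac{g_i-c_i}{\sqrt2},\qquad i\in D. \]
\item The $\phi_M$ are exactly the elements of this subring which have norm one and are positive at $0\in E$. The object $M$ is free if and only if $\phi_M\in\mathbb{Q}L$.
\end{enumerate}
\end{thm}

When $D$ is empty, this determines the full fusion ring of $\cD$ (Lemma~\ref{lem:parity}). At the opposite extreme, we obtain a closed formula for the simple objects. Write $\omega_I:=\sum_{i\in I}\omega_i$ for a sum of distinct fundamental weights.

\begin{thm}\label{thm:mac}
Let $\fk$ be any simple Lie algebra and $\fp$ its adjoint representation, or let $(\fg,\fk)$ be $(\fsl_{2n},\fsp_{2n})$ or $(\mathfrak{e}_6,\mathfrak{f}_4)$. Then the $\Pi$-orbits of simple objects of $\cD$ are indexed by the subsets $I\subset D$, and
\[ \phi_I=2^{-|I|/2}\,P_{\omega_I}(q=-1,\ t=0), \]
where $P_\lambda(q,t)$ is the Macdonald polynomial. The orbit $I$ is fixed if and only if $|I|$ is odd.
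\end{thm}

Here $D$ consists of all nodes of the Dynkin diagram in the adjoint case, and of the short nodes in the other two. For instance, the quantum subgroup of $\mathfrak{e}_8$ at level $30$ has $384$ simple objects. For the classical families we can say what every edge of the graph is.

\begin{thm}\label{thm:graphs}
Let $n\geq2$, and let $\fk$ and the level be given by a row of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$\fk$ & level & values of $\lambda_n$ & loops\\ \hline
$\fsp_{2n}$ & $n-1$ & $0$ & none\\
$\fsp_{2n}$ & $n+1$ & $0,\ 1^*$ & none\\
$\fso_{2n+1}$ & $2n-1$ & $0,\ {\frac12}^*$ & at $\lambda_{n-1}\in\{\frac12,1\}$\\
$\fso_{2n+1}$ & $2n+3$ & $0,\ \frac12,\ 1^*,\ {\frac32}^*$ & at $\lambda_{n}\in\{\frac12,1\}$\\
$\fso_{2n}$ & $2n+2$ & $0,\ \pm\frac12,\ 1$ & none\\ \hline
\end{tabular}
\end{center}
The $\Pi$-orbits of simple objects of $\cD$ are indexed by the set $\Lambda$ of weights $(\lambda_1,\dots,\lambda_n)$ with $\lambda_i-|\lambda_{i+1}|\in\{0,1\}$ for $i<n$, and $\lambda_n$ as listed. Count the differences equal to $1$, and add one if $\lambda_n$ is starred. The orbit is fixed if and only if the result is odd.

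Define $\Gamma_{\lambda,\lambda\pm\eps_1}=\sqrt2$ and $\Gamma_{\lambda,\lambda\pm\eps_i}=2$ for $i>1$, except that in the last row a step between $\lambda_n=0$ and $\lambda_n=1$ has weight $2\sqrt2$. Put $\Gamma_{\lambda,\lambda}=2$ at the loops, and let all other entries be $0$. If $M$ and $M'$ lie in the orbits $\lambda$ and $\mu$, and $j\in\{0,1,2\}$ of them are free, then for the vector representation $V$ we have
\[ \dim\Hom(V\otimes M, M')=2^{-j/2}\,\Gamma_{\lambda,\mu}. \]
\end{thm}

The remaining family, $\fso_{2n}$ at level $2n-2$, is part of Corollary~\ref{cor:minuscule}.

Let us describe the idea behind Theorem~\ref{thm:main}. The characters of $\cH$ are indexed by the summands of the free fermion representation of $\fk$, and these form one orbit of an affine Weyl group. Hence $L$ is a complete intersection. Up to signs and a constant, its residue pairing is the Hom pairing of $\cD$. Since residue pairings are unimodular, this bounds the index of $L$ in the fusion ring by a power of $2$. The elements $y_i$ then account for the whole index. Macdonald polynomials appear because their inner product is an affine Weyl denominator, which at $q=-1$ becomes the numerator of the fermion character.

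\begin{remark}
Our results concern fusion rules, and we do not compute associators or cell systems. When $D\neq\emptyset$ we obtain general tensor products only modulo $\Pi$. The fusion graphs are determined without this ambiguity for every representation of $\fk$ in Theorem~\ref{thm:mac}, and for the vector representation in Theorem~\ref{thm:graphs}.
\end{remark}

\begin{remark}
We point out the closest earlier work. Graphs of conformal embeddings in small rank appear in \cite{Xu,BE,Oc,CRT}. The families $\fsl_N$ at levels $N\pm2$ are due to Liu and Liu-Ryba \cite{Liu,LR}. The family $\fsl_N$ at level $N$ is due to Edie-Michell-Snyder and Edie-Michell-Wenzl \cite{ES,EW}, who index the simple objects by strict partitions. These papers use skein theory in type $A$, and they give the whole category. In type $A$ our Corollary~\ref{cor:minuscule} recovers their graph.

Presenting a fusion ring as a complete intersection with a residue pairing goes back to Gepner \cite{Gep}. Evans and Gannon \cite{EvG} proposed describing conformal embeddings through equivariant $K$-theory. The categories $\cD$ also occur as symmetries of two dimensional gauge theories \cite{KORS}.
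\end{remark}

\section{Preliminaries}\label{sec:prelims}

For \'etale algebras and their local modules we refer to \cite{DMNO}.

\subsection{Symmetric Pairs}

Throughout, $\fg=\fk\oplus\fp$ is the eigenspace decomposition of an involution of a complex semisimple Lie algebra, with $\dim\fp\geq3$. Irreducible means that $\fg$ is simple, or that $\fk$ is simple and the involution swaps the factors of $\fg=\fk\oplus\fk$. Either $\fk$ is semisimple, or it has a one dimensional centre and the pair is called \textit{Hermitian}. The structure theory below can be found in \cite[Chapter 8]{Kac} and \cite{CKMP}.

Let $\ft$ be the real form of a Cartan subalgebra of $\fk$ on which the weights of $\fg$ are real, and put $e^\lambda(\xi):=\exp(2\pi i\lambda(\xi))$. Let $\Phi_\fk$ be the roots of $\fk$, with Weyl group $W_\fk$, and let $\Phi_\fp$ be the non-zero weights of $\fp$. These have multiplicity one, and the zero weight of $\fp$ has multiplicity $m:=\operatorname{rank}\fg-r$. The union $\Phi=\Phi_\fk\cup\Phi_\fp$ is an irreducible root system, possibly non-reduced, with Weyl group $W$ and weight lattice $P$. Choose positive roots. Let $\rho_\fk$ and $\rho_\fp$ be the half sums of $\Phi_\fk^+$ and $\Phi_\fp^+$, and let $\Delta$ be the Weyl denominator of $\fk$. We regard half the Killing form of $\fg$ as a map $\kappa:\ft\to\ft^*$, and write
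\[ \xi_\lambda:=\kappa^{-1}(\lambda+\rho_\fk). \]

The loop algebra $\bigoplus_j \fk\, t^j\oplus\fp\, t^{j+1/2}$ is of affine type. Its Weyl group $\hW$ acts on $\ft$ with reflecting hyperplanes
\[ \alpha\in\ZZ\quad(\alpha\in\Phi_\fk),\qquad\qquad \beta\in\tfrac12+\ZZ\quad(\beta\in\Phi_\fp). \]
The affine Weyl vector corresponds to $\xi_0$. This means that $\xi_0$ lies in an open alcove $\fa$, and that reflection in a wall of $\fa$ sends $\xi_0$ to $\xi_{-\gamma}$, where $\gamma\in\Phi$ is the gradient of the simple affine root. We will use two consequences:
\begin{equation}\label{eq:alcove}
\hW\xi_0\subset\{\xi_\lambda:\lambda\in\ZZ\Phi\},\qquad\qquad \{\lambda\in P:\xi_\lambda\in\fa\}=\{0\}.
\end{equation}
For the second, note that a simple affine root takes a positive multiple of $1+\lambda(\gamma^\vee)$ as its value at $\xi_\lambda$. So $\lambda(\gamma^\vee)\geq0$ for all the $\gamma$, which forces $\lambda=0$ as $\fa$ is bounded.

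Let $\Phi_0=\{\alpha\in\Phi:2\alpha\notin\Phi\}$. This is a reduced root system with weight lattice $P$. Let $\alpha_i$ and $\omega_i$ be its simple roots and fundamental weights. The values of $\alpha\in\Phi_0$ on the reflecting hyperplanes parallel to $\ker\alpha$ are spaced by $1/d_\alpha$, with $d_\alpha\in\{1,2\}$. We set $d_i:=d_{\alpha_i}$ and
\[ D:=\{i:d_i=2\}. \]
These nodes correspond to the two element orbits of the involution on the Dynkin diagram of $\fg$, so $|D|=m$. Define $\zeta\in\ft$ by $\alpha_i(\zeta)=\frac12$ if $d_i=1$ and $\alpha_i\in\Phi_\fp$, and $\alpha_i(\zeta)=0$ otherwise. With $\zeta$ as origin, $\hW$ is the affine Weyl group of the reduced root system $\Psi=\{d_\alpha\alpha:\alpha\in\Phi_0\}$, whose fundamental weights are the $d_i\omega_i$.

\begin{defn}
For $1\leq i\leq r$ we define
\[ g_i:=\sum_{\mu\in W\omega_i}e^\mu,\qquad f_i:=\sum_{\mu\in W\omega_i}e^{d_i(\omega_i-\mu)}(\zeta)\,e^{d_i\mu},\qquad c_i:=f_i(\xi_0). \]
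\end{defn}

Up to scalars, the $f_i$ are the fundamental orbit sums of $\Psi$, evaluated at $\xi-\zeta$. So they are $\hW$-invariant, and they separate the $\hW$-orbits in $\ft\otimes\CC$. Their coefficients are signs, and therefore
\begin{equation}\label{eq:frob}
f_i\equiv g_i^{d_i}\pmod 2.
\end{equation}

\subsection{The Conformal Embedding}

If $\fk$ is semisimple, let $K$ be the simply connected compact group. In the Hermitian case, let $K$ be the product of a simply connected group and a circle, chosen so that $K$ maps to the simply connected groups of $\fg$ and of $\fso(\fp)$. Let $X\supset P$ be the weight lattice of $K$, and $Y$ the dual lattice. Then $R=\ZZ[X]^{W_\fk}$ contains $f_i$ and $g_i$, and $\hW_\fk:=W_\fk\ltimes Y$ is a subgroup of $\hW$.

Let $\cC$ be the modular category of $K$ at the level $\frac12\tr_\fp$. It is a product of categories $\cC(\fk_j,k_j)$, times the pointed category of a rank one even lattice in the Hermitian case. The map $\nu\mapsto\xi_\nu$ identifies its simple objects with the free $\hW_\fk$-orbits in $\kappa^{-1}X$. There is a ring homomorphism $R\to\Gr(\cC)$. It sends the irreducible character $\chi_\lambda$ to $\det(u)\,\nu$ if $\xi_\lambda=u\xi_\nu$ with $u\in\hW_\fk$, and to zero if the orbit of $\xi_\lambda$ is not free. The $S$-matrix satisfies $S_{\lambda\nu}=S_{0\nu}\overline{\chi_\lambda(\xi_\nu)}$, and $S_{0\nu}>0$ is a constant multiple of $\Delta(\xi_\nu)$.

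The free fermion vertex superalgebra $F=\bigwedge\big(\bigoplus_{j\geq0}\fp\,t^{-j-1/2}\big)$ is an object of $\cC$. Its even part $A$ is the level one vacuum module of $\fso(\fp)$, and its odd part is $\Pi$. By \cite{GNO,HKL}, $A$ is a connected \'etale algebra, and its local modules are the level one modules of $\fso(\fp)$. We define $\cD:=\cC_A$. We write $[h]$ for the image of $h\in R$ in $\Gr(\cD)$, and $(\ ,\ )$ for the Hom pairing on $\Gr(\cD)$.

\begin{defn}
Let $E$ be the set of simple objects $\nu$ of $\cC$ such that $\xi_\nu=w\xi_0$ for some $w\in\hW$, and put $\sgn(\nu):=\det w$. Thus
\[ |E|=[\hW:\hW_\fk]=2^m\,[W:W_\fk]\,[X:P]. \]
We view $h\in R$ as the function $\nu\mapsto h(\xi_\nu)$ on $E$. We give $\CC^E$ the $L^2$ inner product of the probability measure proportional to $|\Delta(\xi_\nu)|$.
\end{defn}

The branching rules of $F$ are a well known consequence of the affine denominator identity.

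\begin{thm}\cite{KW,CKMP}\label{thm:branch}
We have $F\cong\bigoplus_{\nu\in E}\nu$. The summand $\nu$ lies in $A$ if $\sgn(\nu)=1$, and in $\Pi$ otherwise.
\end{thm}

\subsection{The Fusion Ring Modulo $\Pi$}

The class of $\Pi$ is central in $\Gr(\cD)$. The form $\langle M,M'\rangle:=(M,M'+\Pi M')$ descends to an inner product on $\cH$, for which the $\phi_M$ are an orthonormal basis.

\begin{lem}\label{lem:spec}
There is an isometric isomorphism of algebras $\cH\cong\CC^E$ sending $[h]$ to $h|_E$. Evaluation at $0$ is the Frobenius-Perron dimension, the measure on $E$ is $S_{0\nu}$, and
\begin{equation}\label{eq:spin}
\sum_{\nu\in E}\sgn(\nu)\,S_{0\nu}\,\chi_{\rho_\fp}(\xi_\nu)=2^{m/2}.
\end{equation}
\end{lem}
\begin{proof}
By \cite[Section 4]{BEK} (see also \cite[Theorem 2.13]{Ost}), the algebra $\Gr(\cD)\otimes\CC$ is a sum of matrix blocks of size $[a:\nu]$, where $a$ runs over the simple local modules and $\nu$ over the simple objects of $\cC$. Objects of $\cC$ act on a block through the $S$-matrix character of $\nu$, and local modules through that of $a$. So $\Pi$ acts by $1$ when $a\in\{A,\Pi\}$, and by $-1$ when $a$ is a spin module. Theorem~\ref{thm:branch} now gives the isomorphism $\cH\cong\CC^E$. As $R$ separates the points of $E$, it spans $\cH$. In particular the dimension is evaluation at $0$.

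Restriction to $\cC$ intertwines the two $S$-matrices. The level one $S$-matrix of $\fso(\fp)$ fixes $A+\Pi$. Hence
\[ \langle\chi_\lambda,1\rangle=[F:\lambda]=\sum_{\nu\in E}S_{0\nu}\chi_\lambda(\xi_\nu). \]
Since $\langle h,h'\rangle=\langle h\overline{h'},1\rangle$, the isomorphism is isometric.

The same $S$-matrix sends $A-\Pi$ to the sum of the two half spin modules if $m$ is even, and to $\sqrt2$ times the spin module if $m$ is odd. So the left side of \eqref{eq:spin} is the multiplicity of $\rho_\fp$ in this class. The lowest energy space of the full spin module is the finite dimensional spin representation, in which $\rho_\fp$ is a highest weight of multiplicity $2^{\lfloor m/2\rfloor}$. There are no copies at higher energy, because in a conformal embedding the highest weight determines the energy. This gives \eqref{eq:spin}.
\end{proof}

As $f_i$ is constant on $E$, we see that $c_i=\langle f_i,1\rangle$ is an integer. Let $\cR\subset\cH$ be the $\ZZ[\sqrt2]$-span of the $\phi_M$. The first part of the next lemma is standard in fermion condensation \cite{ALW}.

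\begin{lem}\label{lem:ring}
The module $\cR$ is a subring of $\cH$, and its elements of norm one are the $\pm\phi_M$.
\end{lem}
\begin{proof}
The object $\Pi$ lifts to the centre of $\cD$ with self-braiding $-1$. So the spaces $\Hom(M,M')\oplus\Hom(M,\Pi\otimes M')$ are the morphisms of a monoidal supercategory \cite{BrE}, in which each fixed simple object has an odd involution. Suppose $j$ of the simple objects $M_1,M_2,M_3$ are fixed. By the super interchange law, the space of morphisms $M_1\otimes M_2\to M_3$ is a graded module over the Clifford algebra on $j$ generators. Its dimension is therefore divisible by $2^{\lceil j/2\rceil}$. The structure constant $\langle\phi_{M_1}\phi_{M_2},\phi_{M_3}\rangle$ is this dimension divided by $2^{j/2}$, so it lies in $\ZZ[\sqrt2]$.

If $\sum_M(a_M+b_M\sqrt2)^2=1$ with $a_M,b_M\in\ZZ$, then $\sum_M a_M^2+2b_M^2=1$. This gives the second claim.
\end{proof}

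\section{A Presentation of the Fusion Ring}

In this section we prove Theorem~\ref{thm:main}. We first bound the index of the image of $R$ in $\cR$.

\begin{lem}\label{lem:gram}
The ring $L=R/(f_1-c_1,\dots,f_r-c_r)$ is free of rank $|E|$ over $\ZZ$, and it embeds in $\cH$. The Gram determinant of a basis of $L$ is $(2^{m/2}/\ell)^{|E|}$ for some positive integer $\ell$.
\end{lem}
\begin{proof}
The group $\hW$ acts on the group ring of the weight lattice of $\Psi$ through a finite group of signed permutations. By induction on leading terms, the invariants are $\ZZ[f_1,\dots,f_r]$. Hence $R$ is finite over this polynomial ring. Now $R=\ZZ[u_1,\dots,u_r]$, where the $u_i$ are the fundamental characters, with one of them inverted in the Hermitian case. A finite extension of regular domains is flat. Thus $L$ is a free $\ZZ$-module of finite rank. Its complex points form the set $\hW\xi_0/\hW_\fk=E$.

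Let $J=\det(\partial f_i/\partial u_j)$, where we use $u_j\,\partial/\partial u_j$ for an inverted variable. The Jacobian of the fundamental orbit sums of a root system, in linear coordinates, is a constant multiple of its Weyl denominator \cite[Lemma 8.2]{St}. So $J$ is a non-zero constant multiple of $\Delta_\Psi(\xi-\zeta)/\Delta(\xi)$. The numerator is anti-invariant under $\hW$, and is non-zero at $\xi_0$. It follows that $J$ has no zero on $E$, and that
\[ \sgn(\nu)\,S_{0\nu}=C/J(\xi_\nu)\qquad\text{for all }\nu\in E, \]
for some constant $C$. In particular $L\otimes\CC$ is reduced, so $L\otimes\CC=\CC^E$.

We now apply Tate's theorem on finite flat complete intersections \cite[Appendix]{MR}. It states that $\Hom_\ZZ(L,\ZZ)$ is a free $L$-module on a generator $\tau$ for which $\tau(Jh)$ is the trace of $h$. Thus $\tau(h)=\sum_\nu h(\xi_\nu)/J(\xi_\nu)$ is integer valued, and the form $\tau(hh')$ is unimodular. For a basis $\{h_a\}$ of $L$, this says that
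\[ |\det(h_a(\xi_\nu))|^2\prod_\nu|J(\xi_\nu)|^{-1}=1. \]
The Gram determinant is therefore $|\det(h_a(\xi_\nu))|^2\prod_\nu S_{0\nu}=|C|^{|E|}$. Finally, \eqref{eq:spin} reads $C\,\tau(\chi_{\rho_\fp})=2^{m/2}$, so we take $\ell=|\tau(\chi_{\rho_\fp})|$.
\end{proof}

Next we produce elements of $\cR$ beyond $L$. Define a linear functional $\theta$ on exponentials by $\theta(e^\mu)=\det w$ if $\kappa^{-1}\mu=w\xi_0$ with $w\in\hW$, and $\theta(e^\mu)=0$ otherwise.

\begin{lem}\label{lem:odd}
Let $g\in\ZZ[P]^W=\ZZ[g_1,\dots,g_r]$, and let $b(g):=\theta(g\,e^{\rho_\fk})$. Then in $\Gr(\cD)$ we have
\[ (1-\Pi)[g]=b(g)(1-\Pi). \]
Moreover, $y_i\in\cR$ for all $i\in D$.
\end{lem}
\begin{proof}
Theorem~\ref{thm:branch} gives $([h],1-\Pi)=\theta(h\Delta)/|W_\fk|$ for all $h\in R$. Since $g$ is $W$-invariant, the function $\xi\mapsto\theta(g\,e^{\kappa\xi})$ is anti-invariant under $\hW$. So it is determined by its restriction to $\fa$. By \eqref{eq:alcove}, this restriction is supported at $\xi_0$. Hence $\theta(g\,e^\mu)=b(g)\theta(e^\mu)$ for all $\mu$.

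Put $z=[g]-b(g)$. Then $(z[h],1-\Pi)=0$ for all $h\in R$. Taking $[h]=z^*$ gives
\[ (z-\Pi z,\ z-\Pi z)=2(z,\ z-\Pi z)=0, \]
which is the first claim.

As $\Pi z=z$, the class $z$ is an integer combination of fixed objects and of sums $M+\Pi M$. So its image lies in $\sqrt2\,\cR$. Now take $g=g_i$ with $i\in D$, and write $b=b(g_i)$. The integer $\langle(g_i-b)^2,1\rangle$ is even, since $(g_i-b)^2\in2\cR$. By \eqref{eq:frob} it is congruent to $c_i-b$ modulo $2$. Hence $g_i-c_i\in\sqrt2\,\cR$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Lemmas~\ref{lem:spec} and~\ref{lem:gram}. By Lemmas~\ref{lem:ring} and~\ref{lem:odd}, the subring $\cR'$ in part (2) is contained in $\cR$. We have to show that they are equal.

The ring $R$ is finite and flat over $\ZZ[g_1,\dots,g_r]$, as in the proof of Lemma~\ref{lem:gram}. By \eqref{eq:frob} we have
\[ L/2L=R\otimes_{\ZZ[g_1,\dots,g_r]}B,\qquad\text{where}\quad B=\mathbb{F}_2[g_1,\dots,g_r]\big/\big((g_i-c_i)^{d_i}\big)_{1\leq i\leq r}. \]
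The ring $B$ is local, so $L/2L$ is free over it, of rank $|E|/2^m$. Lift a basis to elements $h_a\in L$. Then the products $h_a\prod_{i\in I}(g_i-c_i)$, for $I\subset D$, span a sublattice of some odd index $v$ in $L$. Write $y_I=\prod_{i\in I}y_i$. The average of $|I|$ is $m/2$, so the $|E|$ elements $h_ay_I\in\cR'$ have Gram determinant
\[ v^2\,(2^{m/2}/\ell)^{|E|}\,2^{-m|E|/2}=v^2/\ell^{|E|}. \]

If $|E|$ elements of $\cR$ have Gram determinant $\delta$, then $\delta\in\ZZ[\sqrt2]$ and their span contains $\delta\cR$. Applied to the $h_ay_I$, this shows that $\ell$ is odd. Applied to a basis of $L$, it then shows that $\ell=1$. So $\cR'$ contains both $v^2\cR$ and $2^{m|E|/2}\cR$, and hence $\cR'=\cR$.

Part (3) follows from Lemma~\ref{lem:ring}, because dimensions are positive and $\mathbb{Q}L$ is the rational span of the classes $[M]$.
\end{proof}

We end this section by passing from $\cH$ back to the categories.

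\begin{lem}\label{lem:parity}
Let $M,M'$ be simple objects of $\cD$, of which $j$ are free.
\begin{enumerate}
\item For $g\in\ZZ[P]^W$ we have
\[ ([g]M,M')=2^{-j/2}\langle g\phi_M,\phi_{M'}\rangle+\tfrac12\,b(g)\,(\delta_{M',M}-\delta_{M',\Pi M}). \]
\item Suppose $m=0$. Then $\cD$ is graded by roots of unity, with $\deg[\chi_\lambda]=e^\lambda(\zeta)$ and $\deg\Pi=-1$. The multiplicity of a simple object $M''$ in $M\otimes M'$ is $\langle\phi_M\phi_{M'},\phi_{M''}\rangle$ if $\deg M''=\deg M\deg M'$, and is zero otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), write $2M'=(1+\Pi)M'+(1-\Pi)M'$ and apply Lemma~\ref{lem:odd}.

If $m=0$, then $\zeta$ is integral on $\Phi_\fk$ and takes values in $\frac12+\ZZ$ on $\Phi_\fp$. So it defines a central element of $K$, which acts on $F$ as the parity. This element grades $\cC$, since $\kappa(y,\zeta)\equiv\rho_\fp(y)\equiv0$ modulo $\ZZ$ for $y\in Y$. As $A$ has trivial degree, the grading passes to $\cD$. The objects $M''$ and $\Pi M''$ have opposite degrees, which gives (2).
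\end{proof}

Note that $b(g)=([g],1-\Pi)$. In particular, $b(g)=0$ if $g$ is the character of an object of $\cC$ and $\langle g,1\rangle=0$.

\begin{remark}\label{rmk:classical}
Let $\fk'$ be simple and conformally embedded in $\fsl_n$ or $\fsp_{2n}$, with \'etale algebra $A'$ in the category $\cC'$ of $\fk'$. Then $\fk'\oplus\CC\subset\fso_{2n}$, respectively $\fk'\oplus\fsl_2\subset\fso_{4n}$, is conformal. So it comes from a symmetric pair \cite{GNO}, which is irreducible because the added summand has no invariants in $\fp$. The commutant of this summand in $A$ is $A'$ \cite{Has}. That is, $A'$ is the largest subobject of $A$ lying in $\cC'$. Therefore $\Hom(\lambda,\mu\otimes A')=\Hom(\lambda,\mu\otimes A)$ for $\lambda,\mu\in\cC'$, and $\cC'_{A'}$ is the fusion subcategory of $\cD$ generated by the image of $\cC'$. These pairs have $m=0$, so we obtain the full fusion ring of $\cC'_{A'}$.
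\end{remark}

\section{Macdonald Polynomials at $q=-1$}

In this section we prove Theorem~\ref{thm:mac}, by deforming the inner product on $\cH$. For $-1<q<1$ and $h,h'\in R$, define
\[ \langle h,h'\rangle_q:=\int_K h\overline{h'}\,\Theta_q,\qquad \Theta_q(x):=\prod_{j\geq1}\det\nolimits_\fk(1-q^{2j}x)\,\det\nolimits_\fp(1-q^{2j-1}x). \]
This form is positive definite. By the Weyl integration formula, it is a constant times integration over the maximal torus against
\begin{equation}\label{eq:weight}
\prod_{\alpha\in\Phi_\fk}(e^\alpha;q^2)_\infty\prod_{\beta\in\Phi_\fp}(qe^\beta;q^2)_\infty .
\end{equation}

\begin{lem}\label{lem:deform}
For $h,h'\in R$, the function $\langle h,h'\rangle_q$ is a polynomial in $q$ whose value at $q=-1$ is $\langle h,h'\rangle$. Also $\langle1,1\rangle_q=1$.
\end{lem}
\begin{proof}
The function $\Theta_q(x)$ is the character $\tr_F\big(x(-q)^{2L_0}\big)$ multiplied by $\prod_j\det_\fk(1-q^{2j}x)$. Applying the Weyl-Kac character formula to each summand of $F$ gives
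\[ \Theta_q=\sum_\lambda\langle\chi_\lambda,1\rangle\,(-q)^{\kappa^{-1}(\lambda,\lambda+2\rho_\fk)}\,\chi_\lambda, \]
where $\lambda$ runs over the dominant weights of $K$. The exponents which occur are non-negative integers. As $\Theta_q$ is real, the coefficient of $\chi_\lambda$ is $\langle\chi_\lambda,1\rangle_q$. The claim follows by expanding $h\overline{h'}$ in characters.
\end{proof}

We will recognise simple objects using the following observation.

\begin{lem}\label{lem:GS}
Let $h_1,h_2,\dots$ lie in $\cR$. Let $u_1,u_2,\dots$ be orthonormal vectors in $\cH$ such that each $h_j-u_j$ lies in the span of $u_1,\dots,u_{j-1}$. Then each $u_j$ is of the form $\pm\phi_M$.
\end{lem}
\begin{proof}
We have $u_j=h_j-\sum_{i<j}\langle h_j,u_i\rangle u_i$, which lies in $\cR$ by induction. Now apply Lemma~\ref{lem:ring}.
\end{proof}

For the pairs in Theorem~\ref{thm:mac} we have $\Phi=\Phi_\fk$ and $R=\ZZ[P]^W$, so Lemma~\ref{lem:parity}(1) applies to every representation of $\fk$. The weight \eqref{eq:weight} is $\prod_{\alpha\in\Phi}(e^\alpha;q_\alpha)_\infty$, where $q_\alpha=q$ if $\alpha\in\Phi_\fp$, and $q_\alpha=q^2$ otherwise. This is Macdonald's weight at $t=0$, for the untwisted affine root system in the adjoint case, and for the twisted one in the other two cases. We need the following standard facts.

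\begin{thm}\cite{Mac,RY,CI}\label{thm:whit}
There are elements $P_\lambda(q,0)\in\chi_\lambda+\sum_{\mu<\lambda}\ZZ[q]\chi_\mu$ such that
\[ \langle P_\lambda,P_\mu\rangle_q=\delta_{\lambda,\mu}\prod_{i=1}^r(q_{\alpha_i};q_{\alpha_i})_{\lambda(\alpha_i^\vee)}. \]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:mac}]
At $q=-1$ we have $(q;q)_1=2$, while $(q;q)_a=0$ for $a\geq2$ and $(q^2;q^2)_a=0$ for $a\geq1$. By Lemma~\ref{lem:deform} and Theorem~\ref{thm:whit}, the element $P_\lambda(-1,0)$ is zero in $\cH$ unless $\lambda=\omega_I$ for some $I\subset D$. Moreover, the elements $u_I=2^{-|I|/2}P_{\omega_I}(-1,0)$ form an orthonormal basis.

Order the subsets by the height of $\omega_I$. The elements $y_I$ and $u_I$ have the same leading term $2^{-|I|/2}\chi_{\omega_I}$. So Lemma~\ref{lem:GS} gives $u_I=\pm\phi_M$. Since $\omega_D=\rho_\fp$ is a simple object of $\cC$, so is $\omega_I$. As $\langle\chi_{\omega_I},u_I\rangle>0$, the sign is positive. Finally, $u_I\in\mathbb{Q}L$ exactly when $|I|$ is even.
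\end{proof}

\section{Examples}

We now turn the results above into graphs, and compare with the $\fsl_4$ graphs of \cite{CE}.

\subsection{Adjoint Embeddings of Simply Laced Type}

\begin{cor}\label{cor:minuscule}
Let $\fk$ be simply laced, $\fp$ its adjoint representation, and $\omega$ a minuscule weight. Let $M$ and $M'$ lie in the orbits $I$ and $I'$, with $j$ of them free. Then
\[ \dim\Hom(\omega\otimes M,M')=\begin{cases}2^{(|I\triangle I'|-j)/2}&\text{if }\omega_{I'}-\omega_I\in W\omega,\\ 0&\text{otherwise.}\end{cases} \]
\end{cor}
\begin{proof}
At $t=0$, the Pieri rule \cite[Section 5.3]{Mac} reads
\[ \chi_\omega P_\lambda=\sum_{\mu\in W\omega}\ \prod_{i\,:\,\mu(\alpha_i^\vee)=-1}\big(1-q^{\lambda(\alpha_i^\vee)}\big)\,P_{\lambda+\mu}. \]
So when $\omega_{I'}-\omega_I\in W\omega$, we get $\langle\chi_\omega\phi_I,\phi_{I'}\rangle=2^{|I\setminus I'|}2^{(|I'|-|I|)/2}=2^{|I\triangle I'|/2}$. The other entries vanish. Now apply Lemma~\ref{lem:parity}(1), with $b(\chi_\omega)=0$.
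\end{proof}

\begin{ex}
For $\fsl_4$ at level $4$, the four even and four odd subsets of $\{1,2,3\}$ give $12$ simple objects. The vector representation acts by inserting $1$, replacing $i$ by $i+1$, or deleting $3$. The edges $\{1\}\to\{2\}\to\{3\}$ are double, and the others are single. This is the exceptional level $4$ graph of \cite{CE}.
\end{ex}

\subsection{The Orthogonal and Symplectic Families}

Put $x_i=e^{\eps_i}$ and $z_i=x_i+x_i^{-1}$, and let $Z$ be the ring of symmetric polynomials in $z_1,\dots,z_n$. For a partition $\lambda$ with at most $n$ parts, put $a_i=\lambda_i-\lambda_{i+1}$ and $a_n=\lambda_n$. Let $p_\lambda\in Z\otimes\CC$ be the monic Koornwinder polynomial at $t=0$, with parameters $(t_1,t_2,t_3,0)$. These are triangular for the dominance order, and orthogonal for the weight
\begin{equation}\label{eq:koorn}
\prod_{i<j}(x_i^{\pm1}x_j^{\pm1};q)_\infty\ \prod_i\frac{(x_i^{\pm2};q)_\infty}{\prod_l(t_lx_i^{\pm1};q)_\infty},
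\end{equation}
where we take the product over all signs. Their Pieri rule is due to van Diejen and Emsiz \cite{DE}:
\begin{align}\label{eq:pieri}
(z_1+\dots+z_n)\,p_\lambda={}&p_{\lambda+\eps_1}+\sum_{i=2}^n(1-q^{a_{i-1}})\,p_{\lambda+\eps_i}+\sum_{i=1}^{n-1}(1-q^{a_i})\,p_{\lambda-\eps_i}\\
&+(1-q^{a_n})\prod_{l<l'}(1-t_lt_{l'}q^{a_n-1})\,p_{\lambda-\eps_n}\notag\\
&+\Big((t_1+t_2+t_3)q^{a_n}+t_1t_2t_3\,q^{2a_n}\big(q^{a_{n-1}}+q^{-a_n-1}-1-q^{-1}\big)\Big)p_\lambda.\notag
\end{align}
Since multiplication by $\sum z_i$ is self-adjoint, it follows that
\begin{equation}\label{eq:norm}
\frac{\|p_\lambda\|^2}{\|1\|^2}=\prod_{i=1}^n(q;q)_{a_i}\prod_{l<l'}(t_lt_{l'};q)_{a_n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $s$, or $s_\pm$, be the spin characters. We work in the subspaces $hZ$ listed below, which we call sectors. In each row the sectors are mutually orthogonal, by the action of the centre of $K$ and the symmetry $x_n\mapsto x_n^{-1}$. From $(x^2;q)_\infty=(\pm x;q)_\infty(\pm q^{1/2}x;q)_\infty$, we see that $|h|^2$ times \eqref{eq:weight} is proportional to \eqref{eq:koorn}, with the following parameters.
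\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
$\fk$ & level & $h$ and $(t_1,t_2,t_3)$\\ \hline
$\fsp_{2n}$ & $n-1$ & $1$: $(0,q^{1/2},-q^{1/2})$\\
$\fsp_{2n}$ & $n+1$ & $1$: $(0,0,0)$\\
$\fso_{2n+1}$ & $2n-1$ & $1$: $(-1,q^{1/2},-q^{1/2})$,\quad $s$: $(-q,q^{1/2},-q^{1/2})$\\
$\fso_{2n+1}$ & $2n+3$ & $1$: $(-1,0,0)$,\quad $s$: $(-q,0,0)$\\
$\fso_{2n}$ & $2n+2$ & $1$: $(1,-1,0)$,\quad $\frac{s_++s_-}{\sqrt2}$: $(1,-q,0)$,\quad $\frac{s_+-s_-}{\sqrt2}$: $(q,-1,0)$\\ \hline
\end{tabular}
\end{center}
The formulae \eqref{eq:pieri} and \eqref{eq:norm} hold for $0<q<1$ and $|t_l|<1$, and so for these parameters by continuity. By Lemma~\ref{lem:deform} both sides are rational in $q$, so they hold for $-1<q<1$.

Say that a partition \textit{survives} if \eqref{eq:norm} is non-zero at $q=-1$. This means that all $a_i\leq1$, and that $a_n=0$ if some $t_lt_{l'}$ becomes $1$. After adding the highest weights of the spin representations in the spin sectors, the surviving partitions correspond to the elements of $\Lambda$.

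Consider the matrix of $\chi_V$ on the normalised vectors $hp_\lambda$, for surviving $\lambda$, in the limit $q\to-1$. An off-diagonal entry is the geometric mean of two coefficients in \eqref{eq:pieri}. For a step $\eps_i$ it equals $\sqrt2$ if $i=1$, equals $2$ if $1<i<n$, and equals $2\prod_{l<l'}(1-t_lt_{l'})^{1/2}$ if $i=n$. For $\fso_{2n+1}$ we have $\chi_V=1+\sum z_i$. So the diagonal entries are $1+t_1(-1)^{a_{n-1}}$ in the third row, and $1+t_1(-1)^{a_n}$ in the fourth. In the last row they are $2$ and $-2$ on the two spin sectors. Passing to the normalised sum and difference of these sectors turns them into an edge of weight $2$ between $\lambda_n=\pm\frac12$. All other diagonal entries vanish. So the limit is the matrix $\Gamma$.

It remains to identify the limit vectors with the $\phi_M$, since Lemma~\ref{lem:parity}(1) then gives the multiplicities. In the first three rows the $hp_\lambda$ are the polynomials $P_\mu(q,0)$, and we are done by Theorem~\ref{thm:mac}. So let $(\fg,\fk)=(\fsl_N,\fso_N)$. Here $\Phi_0$ has type $C_n$, and $g_i$ is the $i$-th elementary symmetric polynomial in the $z_j$. If $N$ is odd, then $D=\{1,\dots,n\}$. If $N$ is even, then $D=\{1,\dots,n-1\}$, with $f_n=\prod_j(x_j-x_j^{-1})$ and $c_n=0$. In both cases $|E|=2^{n+1}=|\Lambda|$.

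\textit{Step 1: a basis.} Let $m_\lambda$ be the $W_\fk$-orbit sum of a dominant weight. If $\lambda-2\omega_i$ is dominant for some $i\in D$, then $(f_i-c_i)m_{\lambda-2\omega_i}$ is $m_\lambda$ plus orbit sums of shorter weights. If $N$ is even and $\lambda_n\geq1$, then $f_nm_{\lambda-\omega_n}$ is $m_\lambda-m_{\lambda-2\eps_n}$ plus orbit sums of weights shorter than $\lambda$. There is a symmetric relation for $\lambda_n\leq-1$. By induction on length, the $m_\lambda$ with $\lambda\in\Lambda$ span $L$, so they are a basis.

For even $N$ put $y_n:=g_n/2$, which equals $m_{\omega_n}$ in $\cH$. For each sector and each surviving partition, let $h_\lambda:=h\prod_iy_i^{a_i}$. If we replace $(s_+\pm s_-)/\sqrt2$ by $s_\pm$, which is an orthogonal change, then these vectors lie in $\cR$. They are then obtained from the basis above by a unitriangular change, followed by division by $\sqrt2$ for each $i\in D$ with $a_i=1$. We saw in the proof of Theorem~\ref{thm:main} that $L$ has Gram determinant $2^{m|E|/2}$. Hence the $h_\lambda$ have Gram determinant $1$.

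\textit{Step 2: the limit.} Every weight $\lambda$ with $\lambda_1=1$ has $\xi_\lambda$ on the hyperplane $2\eps_1=\frac12$, so $\langle\chi_\lambda,1\rangle=0$. The non-trivial summands of a product of two spin representations are of this form. Thus $\|h\|=1$ in each sector. Let $\hat p_\lambda$ be the multiple of $hp_\lambda$ with the same leading coefficient as $h_\lambda$. By \eqref{eq:norm}, we have $\|\hat p_\lambda\|_q\to1$ as $q\to-1$.

Order partitions by size, and then lexicographically. In each sector, let $u_\lambda(q)$ be the result of applying the Gram-Schmidt process for $\langle\ ,\ \rangle_q$, without normalising, to the surviving $h_\lambda$. These vectors are continuous at $q=-1$ by Step 1. The difference $u_\lambda-\hat p_\lambda$ is a combination of earlier $hp_\mu$, so
\[ \|u_\lambda\|_q^2=\|\hat p_\lambda\|_q^2+\|u_\lambda-\hat p_\lambda\|_q^2. \]
Therefore $\|u_\lambda(-1)\|\geq1$. By Step 1, the product of these norms over all sectors is $1$. So each is equal to $1$, and $\|u_\lambda-\hat p_\lambda\|_q\to0$. Since $\chi_V$ is a bounded function on $K$, its matrix on the orthonormal basis $u_\lambda(-1)$ is the limit computed above.

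\textit{Step 3: simple objects.} For even $N$, pass to the normalised sum and difference of the spin sectors. Lemma~\ref{lem:GS} then shows that our basis vectors are of the form $\pm\phi_M$. The matrix of $\chi_V$ has non-negative entries in both bases, so the two matrices agree. Finally, a basis vector lies in $\mathbb{Q}L$ exactly when $\sum_{i\in D}a_i$ is even.
\end{proof}

\begin{ex}
For $\fso_6=\fsl_4$ at level $8$, there are eight free and eight fixed orbits. This gives the $24$ simple objects of the conformal inclusion module at that level in \cite{CE}.
\end{ex}

\subsection{Pairs of Equal Rank}

When $m=0$ every simple object is free, so $\cD$ has rank $2[W:W_\fk][X:P]$. For example, the rank is $288$ for $\fsl_8$ at level $10$, and $540$ for $\fso_{16}$ at level $16$.

For Hermitian pairs the unit vectors of $L$ have a geometric source. Write $\fp=\fp_+\oplus\fp_-$, and choose $\Phi_\fp^+$ to be the weights of $\fp_+$. Then $\zeta$ is central in $\fk$, and $\beta(\zeta)=\frac12$ for $\beta\in\Phi_\fp^+$. Let $G$ be the simply connected group of $\fg$, and $Q$ the parabolic subgroup with Lie algebra $\fk\oplus\fp_-$. For a bounded complex $\mathcal{E}$ of equivariant vector bundles on $G/Q$, let $h_\mathcal{E}$ be the virtual character of its fibre, evaluated at $\xi-\zeta$.

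\begin{thm}
If $\operatorname{RHom}(\mathcal{E},\mathcal{E})=\CC$, then $h_\mathcal{E}$ is a root of unity times some $\phi_M$. The members of an exceptional collection give distinct $\Pi$-orbits of simple objects.
\end{thm}
\begin{proof}
We have $\kappa\zeta=\rho_\fp$, so $e^{\rho_\fp}(\xi_\nu)=e^\nu(\zeta)=\sgn(\nu)$ for $\nu\in E$. The anti-invariant function $\Delta_\Psi(\xi-\zeta)$ is a constant times $\Delta\,e^{\rho_\fp}\prod_{\beta\in\Phi_\fp^+}(1+e^{-\beta})$. It follows that $S_{0\nu}$ is proportional to $\prod_\beta(1+e^{-\beta}(\xi_\nu))^{-1}$.

By the Atiyah-Bott fixed point formula, the virtual $G$-character of $\operatorname{RHom}(\mathcal{E},\mathcal{E}')$ takes the value
\[ \sum_{w\in W_\fk\backslash W}\frac{h_{\mathcal{E}'}\overline{h_\mathcal{E}}}{\prod_{\beta\in\Phi_\fp^+}(1+e^{-\beta})}\big(\zeta+w(\xi_0-\zeta)\big) \]
at $\xi_0-\zeta$. The summand is invariant under the translations in $\hW$, and the map $E\to W_\fk\backslash W$ has fibres of equal size. So this value is a constant times $\langle h_{\mathcal{E}'},h_\mathcal{E}\rangle$. Taking both complexes to be the structure sheaf shows that the constant is $1$.

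Hence an exceptional collection gives orthonormal vectors. The centre of $G$ acts on an exceptional object by a single character, so $h_\mathcal{E}$ is a root of unity times an element of $R$. Now apply Theorem~\ref{thm:main}(3).
\end{proof}

The Lagrangian and orthogonal Grassmannians correspond to $\fsl_N$ at levels $N+2$ and $N-2$. The two exceptional Hermitian spaces correspond to $\fso_{10}$ at level $4$, and $\mathfrak{e}_6$ at level $6$.

\section{Subfactors}

The categories $\cD$ are unitary, being the categories of sectors induced by a conformal inclusion \cite{Xu,BE}. By \cite{Po}, each simple object $M$ gives an irreducible hyperfinite subfactor. By Lemma~\ref{lem:spec}, its index is $\phi_M(0)^2$ if $M$ is free, and $2\phi_M(0)^2$ if $M$ is fixed.

In Theorem~\ref{thm:graphs}, the vector representation becomes the fixed simple object labelled by $\eps_1$. The tower of relative commutants of its subfactor is $\End_\cD(V^{\otimes j})$, and the Bratteli diagram is given by the paths from the unit in the graph of that theorem. So the theorem gives the principal graphs of these subfactors in every rank.

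\begin{ex}
Evaluating $\chi_V$ at $\xi_0$ shows that $\fsp_{2n}$ at level $n+1$, and $\fso_N$ at level $N+2$, give subfactors of index
\[ \Big(\cot\frac{\pi}{4n+4}-1\Big)^2\qquad\text{and}\qquad\Big(\cot\frac{\pi}{2N}+1\Big)^2 \]
respectively. The first has a principal graph with $3\cdot2^{n-1}$ vertices, all of whose edges are single or double.
\end{ex}

\begin{thebibliography}{CKMP06}

\bibitem[ALW19]{ALW} D.~Aasen, E.~Lake, and K.~Walker. Fermion condensation and super pivotal categories. \textit{J. Math. Phys.}, 60, 2019.

\bibitem[BE99]{BE} J.~B\"ockenhauer and D.~Evans. Modular invariants, graphs and $\alpha$-induction for nets of subfactors II. \textit{Comm. Math. Phys.}, 200, 1999.

\bibitem[BEK00]{BEK} J.~B\"ockenhauer, D.~Evans, and Y.~Kawahigashi. Chiral structure of modular invariants for subfactors. \textit{Comm. Math. Phys.}, 210, 2000.

\bibitem[BE17]{BrE} J.~Brundan and A.~Ellis. Monoidal supercategories. \textit{Comm. Math. Phys.}, 351, 2017.

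\bibitem[CKMP06]{CKMP} P.~Cellini, V.~Kac, P.~M\"oseneder Frajria, and P.~Papi. Decomposition rules for conformal pairs associated to symmetric spaces and abelian subalgebras of $\ZZ_2$-graded Lie algebras. \textit{Adv. Math.}, 207, 2006.

\bibitem[CI15]{CI} V.~Chari and B.~Ion. BGG reciprocity for current algebras. \textit{Compos. Math.}, 151, 2015.

\bibitem[CE23]{CE} D.~Copeland and C.~Edie-Michell. Cell systems for $\overline{\operatorname{Rep}(U_q(\fsl_N))}$ module categories. arXiv:2301.13172.

\bibitem[CRT10]{CRT} R.~Coquereaux, R.~Rais, and E.~H.~Tahri. Exceptional quantum subgroups for the rank two Lie algebras $B_2$ and $G_2$. \textit{J. Math. Phys.}, 51, 2010.

\bibitem[DMNO13]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych, and V.~Ostrik. The Witt group of non-degenerate braided fusion categories. \textit{J. Reine Angew. Math.}, 677, 2013.

\bibitem[DE15]{DE} J.~F.~van Diejen and E.~Emsiz. Integrable boundary interactions for Ruijsenaars' difference Toda chain. \textit{Comm. Math. Phys.}, 337, 2015.

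\bibitem[EG24]{EG} C.~Edie-Michell and T.~Gannon. Type II quantum subgroups for quantum $\fsl_N$. II: Classification. arXiv:2408.02794.

\bibitem[EK26]{EK} C.~Edie-Michell and J.~Katumba. Classification of 1-super-transitive quantum subgroups in type A. arXiv:2601.11431.

\bibitem[ES25]{ES} C.~Edie-Michell and N.~Snyder. Interpolation categories for conformal embeddings. Preprint, 2025.

\bibitem[EW25]{EW} C.~Edie-Michell and H.~Wenzl. Hecke-Clifford algebras at roots of unity and conformal embeddings. Preprint, 2025.

\bibitem[EG09]{EvG} D.~Evans and T.~Gannon. Modular invariants and twisted equivariant $K$-theory. \textit{Commun. Number Theory Phys.}, 3, 2009.

\bibitem[Gan23]{Gan} T.~Gannon. Exotic quantum subgroups and extensions of affine Lie algebra VOAs, part I. arXiv:2301.07287.

\bibitem[Gep91]{Gep} D.~Gepner. Fusion rings and geometry. \textit{Comm. Math. Phys.}, 141, 1991.

\bibitem[GNO85]{GNO} P.~Goddard, W.~Nahm, and D.~Olive. Symmetric spaces, Sugawara's energy momentum tensor in two dimensions and free fermions. \textit{Phys. Lett. B}, 160, 1985.

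\bibitem[Has89]{Has} K.~Hasegawa. Spin module versions of Weyl's reciprocity theorem for classical Kac-Moody Lie algebras. \textit{Publ. Res. Inst. Math. Sci.}, 25, 1989.

\bibitem[HKL15]{HKL} Y.-Z.~Huang, A.~Kirillov, and J.~Lepowsky. Braided tensor categories and extensions of vertex operator algebras. \textit{Comm. Math. Phys.}, 337, 2015.

\bibitem[Kac90]{Kac} V.~Kac. \textit{Infinite dimensional Lie algebras}. Cambridge University Press, third edition, 1990.

\bibitem[KW88]{KW} V.~Kac and M.~Wakimoto. Modular and conformal invariance constraints in representation theory of affine algebras. \textit{Adv. Math.}, 70, 1988.

\bibitem[KORS21]{KORS} Z.~Komargodski, K.~Ohmori, K.~Roumpedakis, and S.~Seifnashri. Symmetries and strings of adjoint QCD$_2$. \textit{J. High Energy Phys.}, 2021.

\bibitem[Liu15]{Liu} Z.~Liu. Yang-Baxter relation planar algebras. arXiv:1507.06030.

\bibitem[LR22]{LR} Z.~Liu and C.~Ryba. The Grothendieck ring of a family of spherical categories. \textit{Comm. Math. Phys.}, 396, 2022.

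\bibitem[Mac03]{Mac} I.~G.~Macdonald. \textit{Affine Hecke algebras and orthogonal polynomials}. Cambridge University Press, 2003.

\bibitem[MR70]{MR} B.~Mazur and L.~Roberts. Local Euler characteristics. \textit{Invent. Math.}, 9, 1970.

\bibitem[Ocn02]{Oc} A.~Ocneanu. The classification of subgroups of quantum $SU(N)$. \textit{Contemp. Math.}, 294, 2002.

\bibitem[Ost15]{Ost} V.~Ostrik. Pivotal fusion categories of rank 3. \textit{Mosc. Math. J.}, 15, 2015.

\bibitem[Pop94]{Po} S.~Popa. Classification of amenable subfactors of type II. \textit{Acta Math.}, 172, 1994.

\bibitem[RY11]{RY} A.~Ram and M.~Yip. A combinatorial formula for Macdonald polynomials. \textit{Adv. Math.}, 226, 2011.

\bibitem[Ste65]{St} R.~Steinberg. Regular elements of semisimple algebraic groups. \textit{Publ. Math. IH\'ES}, 25, 1965.

\bibitem[Xu98]{Xu} F.~Xu. New braided endomorphisms from conformal inclusions. \textit{Comm. Math. Phys.}, 192, 1998.

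\end{thebibliography}
\end{document}
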